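\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bc}{{\bar\chi}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bU}{\bar U}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the Shape Derivative Formulas]{A Short Proof of the Shape Derivative Formulas\\ for the Eigenvalues of the de Rham Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

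\begin{document}

\begin{abstract}
Lamberti, Pauly, and Zaccaron studied self-adjoint operators $A_\chi^*A_\chi$ that depend, together with the scalar products, on a parameter $\chi$ in a Banach space. They showed that the elementary symmetric functions of the eigenvalues splitting from a multiple eigenvalue are as regular as the data, and they computed the derivatives. We obtain this theorem from one application of the implicit function theorem to a quadratic equation whose linearisation is a diagonal operator. No result of spectral perturbation theory is assumed.

We also recover their Rellich-type theorem and their Hadamard-type formulas for Maxwell and Helmholtz eigenvalues, with Lipschitz deformations, variable coefficients, and mixed boundary conditions. Both surface formulas follow from a single divergence identity.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

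We revisit the eigenvalue problems of \cite{LPZ1,LPZ2} and keep most of the notation used there. Let $(\Omega,\Gamma_t)$ be a bounded weak Lipschitz pair in $\mathbb R^3$, with $\Gamma=\partial\Omega$ and $\Gamma_n=\Gamma\setminus\overline{\Gamma_t}$. A bi-Lipschitz map $\Phi$ on $\overline\Omega$ is called admissible if its Jacobian matrix satisfies $\operatorname{ess\,inf}\det J_\Phi>0$. On $\Phi(\Omega)$ one considers the Maxwell and Helmholtz problems
\begin{align}
\eps^{-1}\rot\mu^{-1}\rot E&=\lambda E,& n\times E&=0\text{ on }\Phi(\Gamma_t),& n\times\mu^{-1}\rot E&=0\text{ on }\Phi(\Gamma_n),\label{max}\\
-\nu^{-1}\dv\eps\nabla u&=\lambda u,& u&=0\text{ on }\Phi(\Gamma_t),& n\cdot\eps\nabla u&=0\text{ on }\Phi(\Gamma_n).\label{helm}
\end{align}
When $\Phi$ varies, a multiple eigenvalue splits into a cluster whose members need not be differentiable. For compact self-adjoint operators, Lamberti and Lanza de Cristoforis \cite{LL} showed that the elementary symmetric functions of such a cluster are analytic. This was applied to a penalised Maxwell problem in \cite{LZ}. The main theorem of Lamberti, Pauly, and Zaccaron \cite[Thm.~2.7]{LPZ2} is an abstract result of this kind that allows infinite-dimensional kernels, and so applies to \eqref{max} under Lipschitz deformations.

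The proof in \cite{LPZ2} establishes continuity in the gap metric, invokes Kato's stability theorem \cite[IV, Thm.~3.16]{Kato}, and shows that the Riesz projector is smooth. It then orthonormalises a projected basis and passes to the eigenvalues of the resolvent and back. The derivative is computed by means of Rellich's theorem. Riesz projectors are also used in \cite{DLLM}. The argument closest to ours is due to D\"olz and Ebert \cite[Sec.~2.3]{DE}, who build on work of Sun \cite{Sun} for matrices. They too count the eigenvalues by Kato's theorem, and then block-diagonalise both forms by applying the implicit function theorem to two coupled operator equations. They assume that the whole form domain is compactly embedded, which excludes infinite-dimensional kernels.

Here we solve one equation in one unknown, a basis of the perturbed invariant subspace. The equation is a version for forms of $AX-X(Y^*AX)=0$, which Chatelin \cite{Cha} used to compute invariant subspaces by Newton's method. Its linearisation is a diagonal operator $L$. The invertibility of $L$ gives a smooth $m\times m$ matrix whose eigenvalues belong to the cluster, and it also shows that none is missed. The symmetric functions are then sums of principal minors. Thus the main theorem needs no resolvents, gaps, contour integrals, or orthonormalisation, and neither Kato's nor Rellich's theorem.

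Section~\ref{sec:abs} proves the abstract results \cite[Thms.~2.7, 2.8]{LPZ2}. The numbering of the eigenvalues in those statements needs a proviso, which is automatic for the de Rham complex. We determine exactly when it holds, see Lemma~\ref{lem:num} and Remark~\ref{rem:num}. Section~\ref{sec:app} derives the volume formulas \cite[Thms.~3.5, 3.6, 3.10, 3.11]{LPZ2} and the surface formulas \cite[Cors.~3.7, 3.12]{LPZ2}. Rellich's theorem for matrices enters only in the construction of branches for one real parameter, and it is proved in the Appendix.

\section{Abstract Perturbation Theory}\label{sec:abs}

We work in the setting of \cite[Sec.~2]{LPZ2}. Let $\mathcal X$ be an open subset of a real Banach space $X$. For $\chi\in\mathcal X$ and $i=0,1$, let $\HH_{i,\chi}$ be a fixed Hilbert space $\HH_i$ equipped with an equivalent scalar product $\scp{\cdot}{\cdot}_{i,\chi}$. Let $A_\chi:\V\subset\HH_{0,\chi}\to\HH_{1,\chi}$ be densely defined closed operators with a common domain $\V$ and equivalent graph norms. We assume that $\V\cap N(A_\chi)^{\perp}$, with the complement taken in $\HH_{0,\chi}$, is compactly embedded in $\HH_0$. Then $\HH_{0,\chi}$ has an orthonormal basis of eigenvectors of the self-adjoint operator $T_\chi=A_\chi^*A_\chi$. The kernel may have any dimension. The positive eigenvalues, repeated according to their finite multiplicities, form a finite or divergent sequence
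$$0<\lambda_{\chi,1}\le\lambda_{\chi,2}\le\dots$$

Fix $\bc\in\mathcal X$ and give $\V$ the scalar product $(u,v)=\scp{A_\bc u}{A_\bc v}_{1,\bc}+\scp uv_{0,\bc}$. Define bounded self-adjoint operators $\cT_\chi$, $\cI_\chi$ on $\V$ by
$$(\cT_\chi u,v)=\scp{A_\chi u}{A_\chi v}_{1,\chi},\qquad(\cI_\chi u,v)=\scp uv_{0,\chi}.$$
By the definition of $A_\chi^*$, for $u,f\in\V$ we have
\begin{equation}\label{weak}
\cT_\chi u=\cI_\chi f\quad\Longleftrightarrow\quad u\in D(T_\chi)\text{ and }T_\chi u=f.
\end{equation}
We assume that $\chi\mapsto\cT_\chi$ and $\chi\mapsto\cI_\chi$ are of class $\CC^r$ with values in $\mathcal L(\V)$, where $r\in\{1,2,\dots\}\cup\{\infty,\omega\}$ and $\CC^\omega$ means real-analytic. This follows from the assumption \cite[Def.~2.3]{LPZ2} by composing with the embedding $\V\subset\HH_0$ and the Riesz isomorphism of $\V$. We write $T,\cT,\cI$ for the operators at $\bc$. A dot, or $\partial_{\dot\chi}$, denotes the derivative at $\bc$ in a direction $\dot\chi\in X$.

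We use the implicit function theorem in its standard form \cite[\S15]{Dei}. If $\mathcal F$ is a $\CC^r$ map between real Banach spaces, defined near a zero $(\bc,\bU)$, and $d_U\mathcal F(\bc,\bU)$ is an isomorphism, then there is a $\CC^r$ map $\chi\mapsto U_\chi$ near $\bc$ with $U_\bc=\bU$ and $\mathcal F(\chi,U_\chi)=0$.

Let $\bl>0$ and let $\bar u_1,\dots,\bar u_m$ be a basis of $N(T-\bl)$, orthonormal in $\HH_{0,\bc}$. For the moment $m=0$ is allowed. Define $\bU:\mathbb C^m\to\V$ by $\bU x=\sum_hx_h\bar u_h$. Then
\begin{equation}\label{base}
\cT\bU=\bl\,\cI\bU,\qquad\bU^*\cI v=\big(\scp v{\bar u_h}_{0,\bc}\big)_{h=1}^m,\qquad\bU^*\cI\bU=I.
\end{equation}

\begin{lem}\label{lem:L}
The operator $L=\cT-\bl\,\cI-\bl\,\cI\bU\bU^*\cI$ is an isomorphism of $\V$.
\end{lem}

\begin{proof}
If $Te=\lambda e$, then $(e,v)=(1+\lambda)\scp ev_{0,\bc}$ for all $v\in\V$. Hence $\V$ is also the orthogonal sum of the eigenspaces of $T$, and on $N(T-\lambda)$ we have $\cI=1/(1+\lambda)$ and $\cT=\lambda/(1+\lambda)$. So $L$ acts on this eigenspace as the scalar
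$$\frac{\lambda-\bl}{1+\lambda}\quad\text{if }\lambda\ne\bl,\qquad\frac{-\bl}{1+\bl}\quad\text{if }\lambda=\bl.$$
These numbers are bounded away from zero.
\end{proof}

All derivatives will be expressed through the Hermitian form
\begin{equation}\label{q}
q(u,v)=\big((\dot\cT-\bl\dot\cI)u,v\big)=\partial_{\dot\chi}\scp{A_\chi u}{A_\chi v}_{1,\chi}-\bl\,\partial_{\dot\chi}\scp uv_{0,\chi}
\end{equation}
and the matrix $Q=\big(q(\bar u_h,\bar u_l)\big)_{h,l=1}^m$.

\begin{theo}\label{th:red}
There are $\eta\in(0,\bl)$ and a $\CC^r$ map $\chi\mapsto M_\chi\in\mathbb C^{m\times m}$, defined near $\bc$, such that the eigenvalues of $T_\chi$ in $(\bl-\eta,\bl+\eta)$ are exactly the eigenvalues of $M_\chi$, with the same multiplicities. Moreover,
$$M_\bc=\bl I,\qquad\dot M=Q^\top.$$
\end{theo}

\begin{proof}
For $U\in\mathcal L(\mathbb C^m,\V)$ put
$$\mathcal F(\chi,U)=\cT_\chi U-\bl\,\cI_\chi U\,(\bU^*\cI U)\in\mathcal L(\mathbb C^m,\V).$$
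This map is of class $\CC^r$. By \eqref{base}, $\mathcal F(\bc,\bU)=0$ and $d_U\mathcal F(\bc,\bU)W=LW$. Lemma~\ref{lem:L} and the implicit function theorem give a $\CC^r$ solution $U_\chi$ with $U_\bc=\bU$. Setting $M_\chi=\bl\,\bU^*\cI U_\chi$, we have $M_\bc=\bl I$ and
\begin{equation}\label{inv}
\cT_\chi U_\chi=\cI_\chi U_\chi M_\chi.
\end{equation}

The operator
$$L_{\chi,\lambda}=\cT_\chi-\lambda\cI_\chi-\bl\,\cI\bU U_\chi^*\cI_\chi$$
tends to $L$ in norm as $(\chi,\lambda)\to(\bc,\bl)$. Choose $\eta$ and a neighbourhood of $\bc$ in which $L_{\chi,\lambda}$ is invertible for $|\lambda-\bl|<\eta$. Shrink the neighbourhood so that $U_\chi$ is injective and $\|M_\chi-\bl I\|<\eta$. By \eqref{weak} and \eqref{inv}, the range of $U_\chi$ is invariant under $T_\chi$, and $M_\chi$ is the matrix of the restriction. As $T_\chi$ is self-adjoint, this range has a basis of $m$ eigenvectors, whose eigenvalues are those of $M_\chi$ and lie in the interval. Suppose that $T_\chi$ had a further eigenvalue $\lambda$ there, counting multiplicity. It would have an eigenvector $w\ne0$ orthogonal to this range in $\HH_{0,\chi}$, that is, $U_\chi^*\cI_\chi w=0$. Then $L_{\chi,\lambda}w=0$, a contradiction.

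Finally, differentiating \eqref{inv} gives
$$(\dot\cT-\bl\dot\cI)\bU+(\cT-\bl\,\cI)\dot U=\cI\bU\dot M.$$
Apply $\bU^*$. By \eqref{base} the second term vanishes, and $\dot M=\bU^*(\dot\cT-\bl\dot\cI)\bU=Q^\top$.
\end{proof}

From now on $m\ge1$ and $\bl=\lambda_{\bc,k}=\dots=\lambda_{\bc,k+m-1}$. We call the $m$ eigenvalues in Theorem~\ref{th:red} the \emph{cluster} of $\bl$, and denote by $\Lambda_s[\chi]$ their elementary symmetric function of degree $s$. The main theorem now follows directly.

\begin{theo}\label{th:sym}
For $s=1,\dots,m$, the function $\Lambda_s$ is of class $\CC^r$ near $\bc$, and
\begin{equation}\label{symder}
\partial_{\dot\chi}\Lambda_s=\bl^{\,s-1}\binom{m-1}{s-1}\sum_{h=1}^mq(\bar u_h,\bar u_h).
\end{equation}
\end{theo}

\begin{proof}
$\Lambda_s[\chi]$ is the sum of the principal $s\times s$ minors of $M_\chi$, so it is of class $\CC^r$. Since $M_\bc=\bl I$, the minor with index set $K$ has derivative $\bl^{\,s-1}\sum_{h\in K}\dot M_{hh}$. Each index $h$ lies in $\binom{m-1}{s-1}$ such sets.
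\end{proof}

For $m=1$, \eqref{symder} is the Hellmann--Feynman formula. For a real parameter one can also follow the individual eigenvalues.

\begin{theo}[Rellich-type theorem]\label{th:rel}
Let $X=\mathbb R$, $\dot\chi=1$, and $r\in\{1,\omega\}$. Near $\bc$, the cluster can be listed by $m$ functions $\zeta_1,\dots,\zeta_m$ of class $\CC^r$. Their derivatives at $\bc$ are the eigenvalues of $Q$.
\end{theo}

\begin{proof}
The Hermitian matrix $G_\chi=U_\chi^*\cI_\chi U_\chi$ is close to $I$, so $G_\chi^{\pm1/2}$ are of class $\CC^r$ by the binomial series. By \eqref{inv},
\begin{equation}\label{herm}
G_\chi^{1/2}M_\chi G_\chi^{-1/2}=G_\chi^{-1/2}U_\chi^*\cT_\chi U_\chi G_\chi^{-1/2}
\end{equation}
is Hermitian. For $r\in\{1,\omega\}$, the eigenvalues of a $\CC^r$ curve of Hermitian matrices can locally be listed by $\CC^r$ functions (Rellich's theorem, see the Appendix). This gives the $\zeta_j$. The quotients $(\zeta_j(\chi)-\bl)/(\chi-\bc)$ are the eigenvalues of $(M_\chi-\bl I)/(\chi-\bc)$, which tends to $Q^\top$. Passing to the limit in the characteristic polynomial proves the last claim.
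\end{proof}

It remains to locate the cluster in the sequence of positive eigenvalues.

\begin{lem}\label{lem:num}
The cluster consists of $\lambda_{\chi,k},\dots,\lambda_{\chi,k+m-1}$ for all $\chi$ near $\bc$ if and only if
\begin{equation}\label{gap}
\liminf_{\chi\to\bc}\lambda_{\chi,1}>0.
\end{equation}
This condition holds if $N(A_\chi)$ does not depend on $\chi$.
\end{lem}

\begin{proof}
Take any $c\in(0,\lambda_{\bc,1})$. Apply Theorem~\ref{th:red} at every point of $[c,\bl]$, eigenvalue or not, and cover $[c,\bl]$ by finitely many of the resulting intervals. For $\chi$ near $\bc$ these intervals contain $k+m-1$ eigenvalues of $T_\chi$ in total, which converge to $\lambda_{\bc,1},\dots,\lambda_{\bc,k+m-1}$. So exactly $k-1$ eigenvalues in $[c,\infty)$ lie below the cluster. The cluster therefore starts at the index $k$ precisely when $\lambda_{\chi,1}\ge c$. This proves the equivalence.

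Now let $N(A_\chi)=N$ for all $\chi$. Let $w$ be an eigenvector for $\lambda_{\chi,1}$, and let $v$ be its projection onto the orthogonal complement of $N$ in $\V$. Then $v-w\in N$, while $w\perp N$ in $\HH_{0,\chi}$. Hence $A_\chi v=A_\chi w$ and $\scp vv_{0,\chi}\ge\scp ww_{0,\chi}$. By the proof of Lemma~\ref{lem:L}, $(\cT v,v)\ge\kappa(v,v)$ with $\kappa=\lambda_{\bc,1}/(1+\lambda_{\bc,1})$. Thus
$$\lambda_{\chi,1}\ge\frac{(\cT_\chi v,v)}{(\cI_\chi v,v)}\ge\frac{\kappa-\|\cT_\chi-\cT\|}{\|\cI_\chi\|},$$
and \eqref{gap} follows.
\end{proof}

\begin{rem}\label{rem:num}\upshape
In \cite[Thms.~2.7, 2.8]{LPZ2} the conclusions are stated for $\lambda_{\chi,k},\dots,\lambda_{\chi,k+m-1}$, without mention of \eqref{gap}. If \eqref{gap} holds, those statements are Theorems~\ref{th:sym} and~\ref{th:rel}. If it fails, the preceding proof gives a sequence $\chi\to\bc$ along which $\lambda_{\chi,k}\le\bl-\eta$ and $\lambda_{\chi,k+m-1}\le\bl+o(1)$. Then $\lambda_{\chi,k}+\dots+\lambda_{\chi,k+m-1}$ is not even continuous. This happens for $A_\chi=\operatorname{diag}(\chi,1,2,3,\dots)$ on $\ell^2$, where $\lambda_{0,1}=1$ but $\lambda_{\chi,1}=\chi^2$ for $0<|\chi|<1$. In such cases the statements must be read as statements about the cluster. We have proved them in that form with no additional hypothesis.
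\end{rem}

\section{Application to the De Rham Complex}\label{sec:app}

As in \cite[Sec.~3]{LPZ2}, we assume the following.
\begin{itemize}
\item The maps $\Phi_\chi$ are admissible, and $\chi\mapsto\Phi_\chi\in\CC^{0,1}(\overline\Omega;\mathbb R^3)$ is of class $\CC^r$.
\item The coefficients $\eps,\mu,\nu$ are of class $\CC^r$ on $\mathbb R^3$. The matrices $\eps,\mu$ are real, symmetric, and positive definite, and $\nu>0$.
\end{itemize}
Put $\Psi=\dot\Phi\circ\Phi_\bc^{-1}$ and $\partial_\Psi=\Psi\cdot\nabla$. Replacing $(\Omega,\Gamma_t)$ by its image under $\Phi_\bc$, and $\Phi_\chi$ by $\Phi_\chi\circ\Phi_\bc^{-1}$, preserves the assumptions, the eigenvalues, and $\Psi$. So we take $\Phi_\bc=\mathrm{id}$. In general, $\Omega,\Gamma_t,\Gamma_n$ in the formulas below stand for their images under $\Phi_\bc$.

We recall the facts on which the formulation of \eqref{max} and \eqref{helm} rests. Let $\HH^1_{\Gamma_t}$, $\RR_{\Gamma_t}$, $\DD_{\Gamma_t}$ be the closures of the smooth fields vanishing near $\Gamma_t$ in the graph norms of $\nabla$, $\rot$, $\dv$ on $\Omega$, and likewise for $\Gamma_n$. Then $\nabla\HH^1_{\Gamma_t}\subset\RR_{\Gamma_t}$ and $\rot\RR_{\Gamma_t}\subset\DD_{\Gamma_t}$, and likewise for $\Gamma_n$. By \cite{BPS}, the $\LL^2$-adjoints of $\nabla$ on $\HH^1_{\Gamma_t}$ and $\rot$ on $\RR_{\Gamma_t}$ are $-\dv$ on $\DD_{\Gamma_n}$ and $\rot$ on $\RR_{\Gamma_n}$. Moreover, $\HH^1_{\Gamma_t}$ and $\RR_{\Gamma_t}\cap\alpha^{-1}\DD_{\Gamma_n}$ are compactly embedded in $\LL^2(\Omega)$, for every bounded, symmetric, uniformly positive matrix field $\alpha$. This yields the compactness required in Section~\ref{sec:abs}. Finally, the changes of variables $u\mapsto u\circ\Phi$ and $E\mapsto J_\Phi^\top(E\circ\Phi)$, see \cite[Thm.~2.5]{LPZ1}, turn \eqref{max} and \eqref{helm} into the same problems on $\Omega$ with coefficients
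\begin{equation}\label{pull}
\alpha_\Phi=(\det J_\Phi)J_\Phi^{-1}(\alpha\circ\Phi)J_\Phi^{-\top}\quad(\alpha=\eps,\mu),\qquad\nu_\Phi=(\det J_\Phi)\,\nu\circ\Phi.
\end{equation}

\begin{lem}\label{lem:coef}
Let $\alpha\in\{\eps,\mu\}$. Then $\alpha_{\Phi_\chi}$, $\alpha_{\Phi_\chi}^{-1}$, and $\nu_{\Phi_\chi}$ are $\CC^r$ functions of $\chi$ with values in $\LL^\infty(\Omega)$. Their derivatives at $\bc$ are, respectively,
\begin{align*}
\dot\alpha&=\partial_\Psi\alpha+(\dv\Psi)\alpha-2\sym(J_\Psi\alpha),\\
-\alpha^{-1}\dot\alpha\,\alpha^{-1}&=\partial_\Psi\alpha^{-1}-(\dv\Psi)\alpha^{-1}+2\sym(\alpha^{-1}J_\Psi),\\
\dot\nu&=\partial_\Psi\nu+(\dv\Psi)\nu=\dv(\nu\Psi).
\end{align*}
\end{lem}

\begin{proof}
Let $f\in\CC^r(\mathbb R^3)$. Its derivatives up to order $r$ are uniformly continuous on a compact neighbourhood of $\Phi(\overline\Omega)$. By Taylor's formula, $\Phi\mapsto f\circ\Phi$ therefore has the continuous differentials $(D^jf)\circ\Phi$, $j\le r$, with respect to the sup norm. If $r=\omega$, then $\|D^jf\|\le C^{j+1}j!$ on that neighbourhood, so the Taylor series converges uniformly and the map is analytic. The other operations in \eqref{pull} are the bounded linear map $\Phi\mapsto J_\Phi$, products, and inversion in a Banach algebra, all of which are analytic. The formulas follow from the product rule, since $\det J_{\Phi_\chi}$, $J_{\Phi_\chi}^{-1}$, and $f\circ\Phi_\chi$ have derivatives $\dv\Psi$, $-J_\Psi$, and $\partial_\Psi f$.
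\end{proof}

Both surface formulas come from the next lemma. It is an identity of Rellich's type \cite{Rel40}, and its proof is the classical computation of the divergence of the Maxwell stress tensor.

\begin{lem}\label{lem:div}
Let $\alpha\in\{\eps,\mu\}$ and $\{\Gamma_1,\Gamma_2\}=\{\Gamma_t,\Gamma_n\}$. Let $W\in\HH^1(\Omega;\mathbb R^3)$ satisfy $n\cdot\alpha W=0$ on $\Gamma_1$ and $n\times W=0$ on $\Gamma_2$. Then
$$\int_\Omega\dot\alpha W\cdot W=\Big(\int_{\Gamma_1}-\int_{\Gamma_2}\Big)(\alpha W\cdot W)\,\Psi\cdot n\,d\sigma+2\int_\Omega\Psi\cdot\big(W\dv\alpha W+\rot W\times\alpha W\big).$$
\end{lem}

\begin{proof}
As $\alpha$ and $\Psi$ are Lipschitz on $\overline\Omega$, the field $Z=(\alpha W\cdot W)\Psi-2(\Psi\cdot W)\alpha W$ and its first derivatives are integrable. The product rule gives
$$\dv Z=\dot\alpha W\cdot W+2\,\alpha W\cdot(J_W-J_W^\top)\Psi-2(\Psi\cdot W)\dv\alpha W,$$
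where $(J_W-J_W^\top)\Psi=\rot W\times\Psi$. On $\Gamma_1$ we have $Z\cdot n=(\alpha W\cdot W)\Psi\cdot n$. On $\Gamma_2$ we have $W=(W\cdot n)n$, so $Z\cdot n=-(\alpha W\cdot W)\Psi\cdot n$. The interface has surface measure zero, and the divergence theorem gives the claim.
\end{proof}

\subsection{Maxwell Eigenvalues}

\begin{theo}\label{th:max}
Let $\bl=\lambda_{\bc,k}=\dots=\lambda_{\bc,k+m-1}$ be a positive eigenvalue of \eqref{max} of multiplicity $m$. Theorem~\ref{th:sym}, and Theorem~\ref{th:rel} when $X=\mathbb R$ and $r\in\{1,\omega\}$, hold for $\lambda_{\chi,k},\dots,\lambda_{\chi,k+m-1}$, with any $\LL^2_\eps(\Omega)$-orthonormal basis of the eigenspace and
\begin{align*}
q(E,E')={}&\int_\Omega\big(\partial_\Psi\mu^{-1}-(\dv\Psi)\mu^{-1}+2\sym(\mu^{-1}J_\Psi)\big)\rot E\cdot\rot\overline{E'}\\
&-\bl\int_\Omega\big(\partial_\Psi\eps+(\dv\Psi)\eps-2\sym(J_\Psi\eps)\big)E\cdot\overline{E'}.
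\end{align*}
\end{theo}

\begin{proof}
Let $\HH_{0,\chi}$ and $\HH_{1,\chi}$ be $\LL^2(\Omega)$ with the weights $\eps_{\Phi_\chi}$ and $\mu_{\Phi_\chi}$, and let $A_\chi=\mu_{\Phi_\chi}^{-1}\rot$ on $\V=\RR_{\Gamma_t}$. Then
$$(\cT_\chi E,E')=\int_\Omega\mu_{\Phi_\chi}^{-1}\rot E\cdot\rot\overline{E'},\qquad(\cI_\chi E,E')=\int_\Omega\eps_{\Phi_\chi}E\cdot\overline{E'}.$$
These operators are bounded linear functions of $\mu_{\Phi_\chi}^{-1},\eps_{\Phi_\chi}\in\LL^\infty(\Omega)$, so Lemma~\ref{lem:coef} gives their regularity and the form \eqref{q}. The kernel of $A_\chi$ does not depend on $\chi$, so Lemma~\ref{lem:num} gives the numbering.
\end{proof}

The Gaffney inequalities assumed in \cite[Cor.~3.7]{LPZ2} say that $\RR_{\Gamma_t}\cap\eps^{-1}\DD_{\Gamma_n}$ and $\mu\RR_{\Gamma_n}\cap\DD_{\Gamma_t}$ are continuously embedded in $\HH^1(\Omega)$.

\begin{cor}[Hirakawa's formula]\label{cor:max}
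If the Gaffney inequalities hold, then for all eigenfields $E,E'$ associated with $\bl$,
$$q(E,E')=\Big(\int_{\Gamma_n}-\int_{\Gamma_t}\Big)\big(\mu^{-1}\rot E\cdot\rot\overline{E'}-\bl\,\eps E\cdot\overline{E'}\big)\,\Psi\cdot n\,d\sigma.$$
\end{cor}

\begin{proof}
Put $H=\mu^{-1}\rot E$. Then
$$E\in\RR_{\Gamma_t},\qquad H\in\RR_{\Gamma_n},\qquad\rot E=\mu H,\qquad\rot H=\bl\eps E.$$
Hence $\mu H\in\DD_{\Gamma_t}$ and $\eps E\in\DD_{\Gamma_n}$ are divergence free, and $E,H\in\HH^1(\Omega)$ by the Gaffney inequalities. Since all coefficients are real, polarisation reduces the claim to the case of a real field $E=E'$. By Lemma~\ref{lem:coef},
$$q(E,E)=-\int_\Omega\dot\mu H\cdot H-\bl\int_\Omega\dot\eps E\cdot E.$$
Apply Lemma~\ref{lem:div} to $(\alpha,W,\Gamma_1)=(\mu,H,\Gamma_t)$ and to $(\eps,E,\Gamma_n)$. The volume terms cancel, because
$$\rot H\times\mu H+\bl\rot E\times\eps E=\bl\,(\eps E\times\mu H+\mu H\times\eps E)=0.$$
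The boundary terms are the asserted ones.
\end{proof}

\subsection{Helmholtz Eigenvalues}

\begin{theo}
The statement of Theorem~\ref{th:max} holds for \eqref{helm}, with any $\LL^2_\nu(\Omega)$-orthonormal basis of the eigenspace and
$$q(u,v)=\int_\Omega\big(\partial_\Psi\eps+(\dv\Psi)\eps-2\sym(J_\Psi\eps)\big)\nabla u\cdot\nabla\overline v-\bl\int_\Omega\big(\partial_\Psi\nu+(\dv\Psi)\nu\big)u\overline v.$$
\end{theo}

\begin{proof}
Let $\HH_{0,\chi}$ and $\HH_{1,\chi}$ be the scalar and vector $\LL^2$ spaces with the weights $\nu_{\Phi_\chi}$ and $\eps_{\Phi_\chi}$, and let $A_\chi=\nabla$ on $\V=\HH^1_{\Gamma_t}$. The forms of $\cT_\chi$ and $\cI_\chi$ are $\int_\Omega\eps_{\Phi_\chi}\nabla u\cdot\nabla\overline v$ and $\int_\Omega\nu_{\Phi_\chi}u\overline v$, and the kernel is fixed. Lemmas~\ref{lem:coef} and~\ref{lem:num} apply as before.
\end{proof}

\begin{cor}
If $u,v\in\HH^2(\Omega)$ are eigenfunctions associated with $\bl$, then
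$$q(u,v)=\int_{\Gamma_n}\big(\eps\nabla u\cdot\nabla\overline v-\bl\,\nu u\overline v\big)\,\Psi\cdot n\,d\sigma-\int_{\Gamma_t}(\eps\nabla u\cdot\nabla\overline v)\,\Psi\cdot n\,d\sigma.$$
\end{cor}

\begin{proof}
Again we may take $u=v$ real. Apply Lemma~\ref{lem:div} to $(\alpha,W,\Gamma_1)=(\eps,\nabla u,\Gamma_n)$. Its boundary terms are the asserted terms containing $\nabla u$. Its volume term is $-2\bl\int_\Omega\nu u\,\Psi\cdot\nabla u$. Adding the remaining part $-\bl\int_\Omega\dv(\nu\Psi)u^2$ of $q(u,u)$, and using $u=0$ on $\Gamma_t$, we get
\[-\bl\int_\Omega\dv(\nu u^2\Psi)=-\bl\int_{\Gamma_n}\nu u^2\,\Psi\cdot n\,d\sigma.\qedhere\]
\end{proof}

\section{Appendix}

\subsection{Rellich's Theorem for Matrices}

The following classical result, see \cite{Rel69} and \cite[II, Thms.~6.1, 6.8]{Kato}, is quoted in \cite{LPZ2}. We need it only for Theorem~\ref{th:rel}. For completeness we give the known induction on the dimension, cf.~\cite{AKLM,Kato}, with Theorem~\ref{th:red} as the splitting step.

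\begin{lem}
Let $r\in\{1,\omega\}$ and let $S(t)$ be a $\CC^r$ curve of Hermitian $m\times m$ matrices on an open interval. Near each point $t_0$, the eigenvalues of $S(t)$ can be listed, with multiplicity, by $m$ functions of class $\CC^r$.
\end{lem}

\begin{proof}
Call such a list a \emph{system}. We use induction on $m$, the case $m=1$ being trivial. Subtracting $(\tr S/m)I$, we may assume $\tr S=0$.

If $S(t_0)\ne0$, all its eigenvalues have multiplicity less than $m$. For a large constant $c$ and $t$ near $t_0$, the matrix $S(t)+cI$ is an operator $T_t$ as in Section~\ref{sec:abs}: take $A_t=I$ on $\mathbb C^m$ and $\scp xy_{1,t}=\scp{(S(t)+cI)x}y$. Theorem~\ref{th:red} and \eqref{herm} represent each cluster by a smaller Hermitian $\CC^r$ curve. By induction there is a system near $t_0$.

If $r=\omega$ and $S\not\equiv0$, write $S(t)=(t-t_0)^pB(t)$ with $B$ analytic and $B(t_0)\ne0$, and apply the preceding paragraph to $B$. This settles the analytic case.

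Let $r=1$. We make two observations.
\begin{itemize}
\item[(a)] Two systems defined near $t$ agree, up to one fixed permutation, along some sequence $t_i\to t$ with $t_i\ne t$. They then have the same values and derivatives at $t$ and can be joined there. So a system exists on every open interval on which systems exist locally.
\item[(b)] If $\zeta$ belongs to a system, then for each $t$ there is a unit vector $e$ with $S(t)e=\zeta(t)e$ and $\zeta'(t)=\scp{S'(t)e}e$. Indeed, choose $t_i\to t$, $t_i\neq t$, and unit eigenvectors $e_i\to e$ of $S(t_i)$ for $\zeta(t_i)$. Then divide
$$\scp{(S(t_i)-S(t))e_i}e=(\zeta(t_i)-\zeta(t))\scp{e_i}e$$
by $t_i-t$ and pass to the limit.
\end{itemize}
Suppose that $S(t_0)=0\ne S'(t_0)$, and put $B(t)=S(t)/(t-t_0)$. Since $S\ne0$ on a punctured neighbourhood of $t_0$, (a) gives a system $(\zeta_j)$ on each side of $t_0$. The continuous functions $\zeta_j(t)/(t-t_0)$ list the eigenvalues of $B(t)$, and $B(t)\to S'(t_0)$. Hence on each side they converge to a list of the eigenvalues of $S'(t_0)$. By (b),
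$$\Big|\zeta_j'(t)-\frac{\zeta_j(t)}{t-t_0}\Big|\le\|S'(t)-B(t)\|\to0.$$
So, after a permutation, the two systems join to a system near $t_0$.

By (a) we now have a system on every component of the complement of the closed set $Y=\{t:S(t)=S'(t)=0\}$. Put $\zeta_j=0$ on $Y$. The bound $|\zeta_j|\le\|S\|$ shows that $\zeta_j$ has derivative zero at every point of $Y$. The bound $|\zeta_j'|\le\|S'\|$ from (b) shows that $\zeta_j'$ is continuous there.
\end{proof}

\end{document}
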